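# GUARANTEEING THE COVERAGE OF A PERCENTILE INTERVAL IN FINITE SAMPLES

Claude

*Autonomous unpublished manuscript*

Hartigan showed in 1969 that, if errors are symmetric, subsample means give confidence intervals whose coverage is known exactly. His argument extends to monotone M-estimators of location, but leaves open whether overlapping resamples offer a finite-sample guarantee for estimators in general. We show that they do, for every estimator that is equivariant under translation and reflection, in every linear model, whatever the design, the dimension and the sample size. The range of $B$ half-sample estimates covers the true value with probability at least $1-2/(B+1)$, and each tail error of the half-sample percentile interval is at most twice its nominal value, $\alpha$. Neither constant can be improved. If resamples retain a proportion $\rho>\frac12$ of the data, the worst tail error is, in large samples, $\alpha^{(1-\rho)/\rho+o(1)}$ as $\alpha\to0$. For Efron's bootstrap the exponent is $1/(e-1)$. Finally, it is shown that no procedure that learns about the data only by evaluating the estimator on $B$ large subsamples can do essentially better.

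**1. Introduction.** The percentile method can be applied to any estimator that can be computed. Its justification is much narrower, since it usually rests on a proof that the bootstrap distribution is consistent. Consistency fails for estimators with cube-root rates [Léger and MacGibbon (2006)], and even for least squares when the number of regressors is proportional to sample size [El Karoui and Purdom (2018)]. Where it holds, it gives no guarantee for the sample at hand.

One finite-sample result predates the bootstrap. Hartigan (1969) proved that, for independent and continuous data symmetric about $\theta$, the $2^n-1$ subsample means cut the line into $2^n$ intervals, each equally likely to contain $\theta$. This "typical value theorem" holds also for monotone M-estimators of location [Maritz (1979), Efron (1982)], and Hartigan (1970) carried it to least squares regression under restrictions on the design. For general statistics the theory is asymptotic [Hartigan (1975), Wu (1990)], and recent work on a fixed number of resamples [Paul and Kuchibhotla (2026)] retains the assumption of consistency. As far as we know it has remained open whether any form of Hartigan's guarantee holds for, say, least absolute deviations or least trimmed squares, or for least squares with an arbitrary design.

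Finite-sample inference has instead been obtained by other routes. Sign changes give exact regions for a whole vector of coefficients [Csáji, Campi and Weyer (2015)], but these must be projected in order to treat a single coefficient. Permutation tests treat a single coefficient directly [Lei and Bickel (2021), Guan (2024), Wen, Wang and Wang (2025)], but use purpose-built statistics and need exchangeable errors, which excludes heteroscedasticity. An arbitrary equivariant estimator can be handled by computing it on disjoint blocks, and then taking the convex hull of the results [Kuchibhotla, Balakrishnan and Wasserman (2024)] or changing their signs [Canay, Romano and Shaikh (2017)]. However, 95% coverage requires six blocks, so that there can be at most $n/6$ regressors, and higher coverage requires more blocks still.

Our starting point is an idea of Hall and Ooi (2004). Studying the bootstrap probability that a density has a given number of modes, they showed that the resampled process consists of a drift, the noise $\xi$ of the original sample, and an independent copy $\xi^*$ of that noise. Resampling averages over $\xi^*$ alone, so the bootstrap probability remains random in the limit. We take this random probability as the object of study, and bound its distribution without asking it to converge. For half-samples and symmetric errors the decomposition into $\xi$ and $\xi^*$ is exact, and the two terms can be interchanged.

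This settles the question above. The range of 39 half-sample estimates is a 95% confidence interval for every equivariant estimator and every $n$. A weaker guarantee holds for all larger resamples, including Efron's, and we find its exact exponent. One consequence is a finite-sample interval for a regression coefficient whenever the ratio of dimension to sample size is bounded below one.

Several tools are borrowed. The counting argument for tournaments is due to Landau (1953). It was brought into predictive inference by Barber, Candès, Ramdas and Tibshirani (2021), and into regression testing by Guan (2024), whose work is the closest to ours in technique. For larger resamples we use the reverse hypercontractive inequality of Borell (1982), in the manner of Mossel, O'Donnell, Regev, Steif and Sudakov (2006).

Section 2 describes the intervals and discusses their properties. The theorems are stated in Section 3 and proved in Sections 4 and 5. The Appendix gives a construction of half-samples of equal size.

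## 2. Methodology and general properties.

2.1. *Errors and estimators.* Suppose we observe

$$(2.1)\qquad Y_i=\mu_i+\xi_i,\qquad 1\le i\le n,$$

where $\mu=(\mu_1,\ldots,\mu_n)$ lies in a known linear space $\mathcal L$. Each $Y_i$ may be a scalar or a vector, such as a cluster of responses. The parameter of interest, $\theta=\theta(\mu)$, is a linear function of $\mu$. In regression, $\mu_i=x_i^T\beta$ for a design of full rank $p$, $\theta=a^T\beta$, and we condition on the design.

A *sign vector* is an element $s$ of $\{-1,1\}^n$, and products such as $s\xi=(s_1\xi_1,\ldots,s_n\xi_n)$ are taken coordinatewise. Assume that $s\xi$ has the same distribution as $\xi$ for each $s$; call this condition $(\mathrm C_\xi)$. It holds if the errors are independent and symmetric about zero. They need not be identically distributed, or continuous, or have any moments. Exchangeable but asymmetric errors can be made to satisfy $(\mathrm C_\xi)$ by differencing disjoint pairs of observations.

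A resample is described by a random vector $w$ of nonnegative weights, independent of the data. Its support is $S=S(w)=\{i:w_i>0\}$, and we identify a subset with its vector of indicators. An estimate computed from a resample may be nonunique or undefined, so we represent it by two measurable functions $L(w,y)\le U(w,y)$, with values in $[-\infty,\infty]$. Assume that they depend on $y$ only through $y_i$ for $i\in S(w)$, and that for all $y$ and all $\mu\in\mathcal L$,

$$(2.2)\qquad L(w,y+\mu)=L(w,y)+\theta(\mu),\qquad L(w,-y)=-U(w,y).$$

Call this condition $(\mathrm C_T)$. Usually $L=U$. If the estimate is not unique, $L$ and $U$ are the infimum and supremum of its values, and if it is undefined, $L=-\infty$ and $U=\infty$.

Condition $(\mathrm C_T)$ is satisfied by the minimizers of $\sum_iw_i\ell(y_i-x_i^Tb)$ for any even loss $\ell$, convex or not. It is satisfied by least median of squares, least trimmed squares and MM-estimators, and by generalized least squares with variance parameters estimated by even, translation-invariant statistics. It also holds for affine equivariant estimators of multivariate location, and for the highest mode of a Gaussian kernel density estimator whose bandwidth is unaffected by translation and reflection. Shrinkage estimators such as the lasso are excluded.

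Write $P^*$ for probability conditional on the data, and abbreviate $L(w,Y)$ and $U(w,Y)$ to $L$ and $U$. The percentile interval with nominal error $\alpha$ in each tail, and the range of $B$ resampled estimates, are

$$\mathcal I_\alpha=\{t:P^*(L\le t)>\alpha,\ P^*(U\ge t)>\alpha\},\qquad \mathcal J_B=\Big[\min_{1\le b\le B}L_b,\ \max_{1\le b\le B}U_b\Big].$$

Their coverage is governed by the random variable

$$\Pi=P^*(L>\theta).$$

The interval $\mathcal I_\alpha$ fails at its lower end exactly when $\Pi\ge1-\alpha$. For independent resamples, $\mathcal J_B$ fails at its lower end with probability $E(\Pi^B)$. Under $(\mathrm C_\xi)$ and $(\mathrm C_T)$, failure at the upper end has the same probability in each case.

2.2. *Half-samples.* Let each index be included in $S$ with probability $\frac12$, independently of the others. We call this *coin tossing*. Put $\xi_i^*=\xi_i$ if $i\in S$, and $\xi_i^*=-\xi_i$ otherwise. Then

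$$(2.3)\qquad I(i\in S)\,\xi_i=\tfrac12(\xi_i+\xi_i^*),$$

and, given the errors up to their signs, $\xi$ and $\xi^*$ are independent and identically distributed. Formula (2.3) is a finite-sample counterpart of Hall and Ooi's decomposition.

Replacing $(\xi,\xi^*)$ by $(-\xi^*,-\xi)$ preserves the joint distribution and the set $S$, but reflects the estimate about $\theta$. We may therefore regard the $2^n$ patterns of signs as players in a tournament. Two patterns are compared on the indices where they differ, and a pattern wins if its estimate from those indices exceeds $\theta$. At most one of the two can win, and $\Pi$ is the proportion of games won by the pattern that actually occurred.

For a monotone M-estimator of location with score $\psi$, the winner is the pattern with the larger value of $\sum_i\psi(\xi_i)$. The players are then ranked and $\Pi$ is uniform, which is Hartigan's theorem. For other estimators the tournament contains cycles, and uniformity is lost. However, cycles can only make the proportions of wins more nearly equal. In particular, among $B+1$ players at most one beats all the rest. Theorem 3.1 turns these observations into coverage bounds.

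2.3. *Larger resamples.* If a resample retains a proportion $\rho>\frac12$ of the data, two patterns that can be compared must disagree in more than half their places, and so are no longer independent. Theorem 3.2 shows that a guarantee survives, with $2\alpha$ replaced by $(2\alpha)^\kappa$, where

$$\kappa=(1-\rho)/\rho.$$

Theorem 3.3 shows that this exponent is correct. Thus one half is the largest proportion for which the true error is always bounded by a constant multiple of the nominal error.

Efron's bootstrap has $\rho=1-e^{-1}$, and so $\kappa=1/(e-1)\approx0.582$. When $\alpha=0.025$ its worst tail error, in large samples, lies between $0.067$ and $0.175$. Taking $\alpha=0.00088$ ensures 95% coverage. For Poisson weights this last statement is true for every $n$.

2.4. *Length, and limitations.* Both intervals shrink at the rate of the resampled estimator, and that rate need not be known. For an asymptotically linear estimator, the coverage of the half-sample interval $\mathcal J_{39}$ converges to exactly 95%, even if the errors are asymmetric. The mean of its limiting length is 4.30 standard errors, compared with 3.92 for the Wald interval. The convex hull of five block estimates has coverage only 93.75%, and the corresponding figure is 5.20. In regular problems of fixed dimension, sign changes applied to many blocks approach the Wald length, and so are a little shorter than $\mathcal J_{39}$. Half-samples have their main advantage when the estimator cannot be computed, or performs poorly, on small blocks.

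For disjoint blocks it suffices that the estimator be median unbiased, but for overlapping resamples this is not enough. Let the $Y_i$ be independent and uniform on $[0,\theta]$. The estimator $2^{1/|S|}\max_{i\in S}Y_i$ is median unbiased for every nonempty $S$. Yet with probability $\frac14$ we have $\max_iY_i<2^{-2/n}\theta$, and then every estimate with $|S|\ge n/2$ is less than $\theta$.

## 3. Theoretical properties of percentile intervals.

3.1. *Bounds on coverage.* Let $v_0,\ldots,v_B$ be an exchangeable sequence of random sign vectors, independent of the data, and put

$$(3.1)\qquad S_b=\{i:v_{bi}\ne v_{0i}\},\qquad 1\le b\le B.$$

Independent, uniformly distributed $v_b$ give independent coin-tossing half-samples. A random ordering of a subgroup of $\{-1,1\}^n$ gives a nonrandom family of the type used by Hartigan (1969). The construction in the Appendix gives sets of size exactly $n/2$. Write $L_{(k)}$ for the $k$th smallest of the values $L(S_b,Y)$, and $U^{(k)}$ for the $k$th largest of the values $U(S_b,Y)$.

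THEOREM 3.1 (Coverage of half-sample intervals). *Assume $(\mathrm C_\xi)$ and $(\mathrm C_T)$.*

(a) *For the subsamples at (3.1), and $1\le k\le B$,*

$$P(L_{(k)}>\theta)=P(U^{(k)}<\theta)\le\frac{2k-1}{B+1}.$$

*In particular, $P(\theta\in\mathcal J_B)\ge1-2/(B+1)$.*

(b) *Under coin tossing, for all $u,\alpha\in[0,1]$,*

$$(3.2)\qquad E(\Pi-u)_+\le\tfrac12(1-u)^2,\qquad P(\Pi\ge1-\alpha)\le2\alpha.$$

*Hence $P(\theta\in\mathcal I_\alpha)\ge1-4\alpha$. If $0<\alpha\le\frac14$, and $A$ is uniform on $(0,2\alpha)$ and independent of the data, then $P(\theta\in\mathcal I_A)\ge1-2\alpha$.*

The first bound at (3.2) says that $\Pi$ is dominated by a uniform variable in the increasing convex order. That such domination costs a factor of 2, and that a random threshold removes the factor, are known facts about $p$-values; see Meng (1994) and Wang (2024). The range $\mathcal J_B$ pays no such price, because $u^B$ is convex in $u$.

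Next we treat general resamples. Suppose $w_1,\ldots,w_n$ are exchangeable; call this $(\mathrm C_w)$. Given $0<q\le\frac12$, let $K$ be Binomial $(n,q)$ and independent of $w$, and define

$$\delta=P(|S|+K>n).$$

If the weights are independent, and $P(w_i=0)\ge q$, we may instead take $\delta=0$.

THEOREM 3.2 (Coverage for general resamples). *Assume $(\mathrm C_\xi)$, $(\mathrm C_T)$ and $(\mathrm C_w)$. Then for all $\alpha\in[0,1]$ and $B\ge1$,*

$$(3.3)\qquad P(\Pi\ge1-\alpha)\le(2\alpha+\delta)^{q/(1-q)},\qquad E(\Pi^B)\le\Big(\frac2{B+1}+\delta\Big)^{q/(1-q)}.$$

*For Efron's bootstrap, $\delta\le\exp\{-n(q_n-q)^2\}$ whenever $q<q_n=(1-n^{-1})^n$.*

3.2. *Sharpness of the bounds.* Consider a sequence of resampling plans that satisfy $(\mathrm C_w)$, and for which $|S|/n\to\rho\in(0,1)$ in probability; call this $(\mathrm C_\rho)$. Recall that $\kappa=(1-\rho)/\rho$, and define

$$R(\alpha)=\limsup_{n\to\infty}\,\sup P(\Pi\ge1-\alpha),$$

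the supremum being over all models and estimators that satisfy $(\mathrm C_\xi)$ and $(\mathrm C_T)$. Let $\Phi$ be the standard normal distribution function, and let $N,N_0,N_1,\ldots$ be independent standard normal variables.

THEOREM 3.3 (Worst-case error of the percentile method). (a) *Under coin tossing, $R(\alpha)\ge2^{-k}$ for each integer $k\ge1$ and each $\alpha>2^{-k-1}$. Hence the factor 2 at (3.2) cannot be reduced.*

(b) *Under $(\mathrm C_\rho)$, for $0<\alpha<\frac12$,*

$$(3.4)\qquad \Phi\{\kappa^{1/2}\Phi^{-1}(\alpha)\}\le R(\alpha)\le(2\alpha)^{\min(\kappa,1)}.$$

*Consequently $R(\alpha)=O(\alpha)$ as $\alpha\to0$ if and only if $\rho\le\frac12$, and if $\rho\ge\frac12$ then $R(\alpha)=\alpha^{\kappa+o(1)}$.*

One might hope to do better by processing the resampled estimates differently, for example by multiplying their spread by a large constant. To address this, define a *$(B,\rho)$-procedure* to be a rule that evaluates a real-valued estimator on $B$ subsets, each of size at least $\rho n$, and then returns a finite lower confidence limit $\Lambda$. The rule may be randomized, and may choose each subset in the light of earlier values. It has no other knowledge of the estimator or the data.

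THEOREM 3.4 (Lower bound for all procedures). *Let each $Y_i$ be a pair of independent $\mathrm N(\theta,1)$ variables, the pairs being independent, and let $0<\rho<1$. For every $n$ and every $(B,\rho)$-procedure,*

$$(3.5)\qquad \sup P(\Lambda>\theta)\ge E\big[\{2\Phi(\kappa^{-1/2}N)-1\}_+^B\big],$$

*where the supremum is over $\theta$ and over estimators satisfying $(\mathrm C_T)$. The right-hand side equals $1/\{2(B+1)\}$ if $\rho=\frac12$, and in general is at least $B^{-\kappa+o(1)}$ as $B\to\infty$.*

Compare this with the lower end of $\mathcal J_B$. For the half-samples in the Appendix its error is at most $1/(B+1)$, within a factor of 2 of (3.5); we have not closed that gap. For independent subsets of size $\lceil\rho n\rceil$, with $\rho\ge\frac12$, Theorem 3.2 gives error at most $\{2/(B+1)\}^\kappa+o(1)$ as $n\to\infty$. Thus, in large samples, $\alpha^{-\rho/(1-\rho)+o(1)}$ evaluations are both necessary and sufficient to guarantee error $\alpha$. The adversarial estimator in the proof is in the spirit of those used by Kim and Barber (2023) for a different problem.

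3.3. *Length of the intervals.* Say that an estimator is *asymptotically linear* if the observations $Z_i$, including any covariates, are independent and identically distributed, and if $L$ and $U$, computed from any $m$ of them, both equal

$$\theta+m^{-1}\sum\psi(Z_i)+o_p(m^{-1/2}).$$

Here $E\psi(Z_1)=0$ and $0<\sigma^2=E\psi(Z_1)^2<\infty$, and the same rule is applied to every subset of size $m$. The next result does not assume symmetry.

THEOREM 3.5 (Length and asymptotic exactness). (a) *Suppose that for each resample, $P([L,U]\not\subseteq[\theta-t,\theta+t])\le\gamma$. Then $\mathcal J_B$ and $\mathcal I_\alpha$ lie in $[\theta-t,\theta+t]$ with probabilities at least $1-B\gamma$ and $1-\gamma/\alpha$, respectively.*

(b) *For an asymptotically linear estimator and independent coin-tossing half-samples, $P(\theta\in\mathcal J_B)\to1-2/(B+1)$, and $n^{1/2}$ times the length of $\mathcal J_B$ converges in distribution to $\sigma(\max_{1\le b\le B}N_b-\min_{1\le b\le B}N_b)$.*

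Part (b) shows that the bound for $\mathcal J_B$ in Theorem 3.1 cannot be improved.

To illustrate part (a), consider regression with $p\le cn$, where $c<1$. Retain each observation independently with probability $\rho$, where $\rho>c$ and $\rho\ge\frac12$. By Theorem 3.2, $\mathcal J_B$ has coverage at least $1-2\{2/(B+1)\}^\kappa$, for every $n$, every design and every equivariant estimator. If the $x_i$ are independent standard normal vectors, $\|a\|=1$, and the conditional error variances are at most $\sigma^2$, then least squares on $S$ has mean squared error at most $\sigma^2/(|S|-p-1)$, provided $|S|\ge p+2$. The length of $\mathcal J_B$ is therefore $O_p(n^{-1/2})$.

## 4. Proofs of Theorems 3.1 and 3.2.

4.1. *Reflection of a resample.* For a possible value $x$ of the error vector, put

$$D(w,x)=I\{L(w,x)>0\},\qquad \pi(x)=E\{D(w,x)\}.$$

By (2.2), $L(w,Y)>\theta$ if and only if $D(w,\xi)=1$, and so $\Pi=\pi(\xi)$. Likewise, $U(w,Y)<\theta$ if and only if $D(w,-\xi)=1$. Since $-\xi$ and $\xi$ have the same distribution, it suffices to treat lower limits.

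If $x_i'=-x_i$ for all $i\in S(w)$, then $(\mathrm C_T)$ gives $L(w,x')=-U(w,x)\le-L(w,x)$. Therefore

$$(4.1)\qquad D(w,x)+D(w,x')\le1\qquad\text{whenever }x'=-x\text{ on }S(w).$$

This is the only property of $D$ that we shall use in this section.

4.2. *Proof of Theorem* 3.1(a). For distinct $j,l\in\{0,\ldots,B\}$, define

$$\xi^{(j)}=v_0v_j\xi,\qquad S_{jl}=\{i:v_{ji}\ne v_{li}\},\qquad h_{jl}=D(S_{jl},\xi^{(j)}).$$

On $S_{jl}$ we have $\xi^{(l)}=-\xi^{(j)}$, so $h_{jl}+h_{lj}\le1$ by (4.1). Let $m_j$ be the number of $l\ne j$ for which $h_{jl}=0$, and put $\mathcal A=\{j:m_j\le k-1\}$. Since $\xi^{(0)}=\xi$ and $S_{0b}=S_b$, the event $L_{(k)}>\theta$ is the same as the event $0\in\mathcal A$.

Each unordered pair in $\mathcal A$ contributes at least 1 to $\sum_{j\in\mathcal A}m_j$. Hence $\frac12|\mathcal A|(|\mathcal A|-1)\le(k-1)|\mathcal A|$, and so $|\mathcal A|\le2k-1$.

Conditional on $v_0,\ldots,v_B$, each $\xi^{(j)}$ has the distribution of $\xi$, by $(\mathrm C_\xi)$. The conditional probability that $j\in\mathcal A$ is therefore a symmetric function of the $B$ sets $S_{jl}$, $l\ne j$, and this function is the same for each $j$. By exchangeability, $P(j\in\mathcal A)$ does not depend on $j$. Thus

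$$P(0\in\mathcal A)=\frac{E|\mathcal A|}{B+1}\le\frac{2k-1}{B+1}.$$

4.3. *Proof of Theorem* 3.1(b). Fix $x$, let $s$ and $t$ be independent, uniformly distributed sign vectors, and put

$$h(s,t)=D(\{i:s_i\ne t_i\},\,sx).$$

By (4.1), $h(s,t)+h(t,s)\le1$. Given $s$, the set on which $s$ and $t$ differ is a coin-tossing half-sample, so $\pi(sx)=E\{h(s,t)\mid s\}$.

Let $\mathcal A$ be any set of sign vectors, and put $a=P(s\in\mathcal A)$. We bound $h$ by 1 when $t\notin\mathcal A$, and average $h(s,t)$ with $h(t,s)$ when $t\in\mathcal A$, obtaining

$$(4.2)\qquad E\{\pi(sx)I(s\in\mathcal A)\}\le a(1-a)+\tfrac12a^2=a-\tfrac12a^2.$$

Taking $\mathcal A=\{s:\pi(sx)>u\}$ gives

$$E\{\pi(sx)-u\}_+\le a(1-u)-\tfrac12a^2\le\tfrac12(1-u)^2.$$

Taking $\mathcal A=\{s:\pi(sx)\ge1-\alpha\}$ gives $a(1-\alpha)\le a-\frac12a^2$, whence $a\le2\alpha$.

These bounds hold for every $x$. Substitute $\xi$ for $x$, with $s$ independent of $\xi$, and note that $s\xi$ is distributed as $\xi$. This proves (3.2). Finally,

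$$P(\Pi\ge1-A)=(2\alpha)^{-1}E\{\Pi-(1-2\alpha)\}_+\le\alpha.$$

4.4. *A set that avoids the resample.* We construct, jointly with $w$, a set $F$ that contains each index independently with probability $q$, and satisfies

$$(4.3)\qquad P(F\cap S\ne\varnothing)\le\delta.$$

Given $w$ and $K$, choose $F$ uniformly among the subsets of size $K$ of the complement of $S$, if $|S|+K\le n$. Otherwise choose it uniformly among all subsets of size $K$. By $(\mathrm C_w)$, the distribution of $F$ given $K$ is invariant under permutations, and so is uniform on subsets of size $K$. Since $K$ is Binomial $(n,q)$, the set $F$ has the required distribution, and (4.3) holds.

If the weights are independent and $P(w_i=0)\ge q$, we instead place each index with $w_i=0$ in $F$, independently, with probability $q/P(w_i=0)$. Then $F\cap S$ is always empty.

4.5. *Proof of Theorem* 3.2. We need the following form of Borell's (1982) inequality; see Mossel et al. (2006), Section 3. Let $(s_i,s_i')$, $1\le i\le n$, be independent pairs of uniformly distributed signs with correlation $r\in[0,1)$. Then for nonnegative functions $f$ and $g$,

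$$(4.4)\qquad E\{f(s)g(s')\}\ge\big[E\{f(s)^{1-r}\}\,E\{g(s')^{1-r}\}\big]^{1/(1-r)}.$$

Fix $x$, and let $s$ be a uniform sign vector independent of $(w,F)$. Put $t_i=s_i$ for $i\in F$, and $t_i=-s_i$ for $i\notin F$. Conditional on $(w,F)$ the vector $t$ is uniform, so $t$, like $s$, is independent of $w$. Define $\mathcal A=\{s:\pi(sx)\ge1-\alpha\}$ and $a=P(s\in\mathcal A)$.

The pairs $(s_i,-t_i)$ are independent, with correlation $1-2q$. Applying (4.4) to the indicators of $\mathcal A$ and $-\mathcal A$, we find that

$$(4.5)\qquad P(s\in\mathcal A,\ t\in\mathcal A)\ge a^{1/q}.$$

On the other hand, if $F\cap S$ is empty then $tx=-sx$ on $S$, and by (4.1) at least one of $D(w,sx)$ and $D(w,tx)$ vanishes. Therefore

$$\begin{aligned}P(s\in\mathcal A,\ t\in\mathcal A)&\le P\{s\in\mathcal A,\ D(w,sx)=0\}+P\{t\in\mathcal A,\ D(w,tx)=0\}\\&\qquad+P(s\in\mathcal A,\ F\cap S\ne\varnothing)\\&\le(2\alpha+\delta)a.\end{aligned}$$

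The last step uses the definition of $\mathcal A$, the independence properties just noted, and (4.3). Combining this with (4.5) gives $a\le(2\alpha+\delta)^{q/(1-q)}$. Averaging over $x=\xi$, as in Section 4.3, proves the first bound at (3.3).

For the second, write

$$E(\Pi^B)=\int_0^1B(1-u)^{B-1}P(\Pi\ge1-u)\,du.$$

Here $B(1-u)^{B-1}$ is a probability density with mean $1/(B+1)$. Insert the first bound and apply Jensen's inequality, noting that $q/(1-q)\le1$.

For Efron's bootstrap, $|S|+K$ is a function of $2n$ independent variables, namely the $n$ draws and the $n$ Bernoulli summands of $K$. Altering one of them changes it by at most 1, and its mean is $n-n(q_n-q)$. By McDiarmid's (1989) inequality, such a function exceeds its mean by $z>0$ with probability at most $\exp(-z^2/n)$. Taking $z=n(q_n-q)$ gives the bound on $\delta$.

## 5. Proofs of Theorems 3.3–3.5.

5.1. *Proof of Theorem* 3.3(a). Let $Y_i=\theta+\xi_i$, with independent standard normal errors, and take $n>k+1$. For nonempty $S$ put $L=U=Y_{j(S)}$, where $j(S)=\min S$ if $\min S\le k$, and $j(S)$ is the lower median of $S$ otherwise. For empty $S$ the estimate is undefined. Condition $(\mathrm C_T)$ holds.

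Let $p_j=P\{j(S)=j\}$, so that $\sum_{j>k}p_j=2^{-k}-2^{-n}$. If $j(S)=j>k$, the number of elements of $S$ in $(j,n]$ exceeds the number in $(k,j)$ by 0 or 1. That difference is a translate of a Binomial $(n-k-1,\frac12)$ variable, so $\max_{j>k}p_j=O(n^{-1/2})$.

The event that $\xi_1,\ldots,\xi_k$ are all positive has probability $2^{-k}$, and on it

$$1-\Pi=2^{-n}+\sum_{j>k}p_jI(\xi_j\le0).$$

The right-hand side is independent of that event. Its mean converges to $2^{-k-1}$, and its variance is at most $\max_{j>k}p_j$. Hence $\liminf P(\Pi\ge1-\alpha)\ge2^{-k}$ whenever $\alpha>2^{-k-1}$.

5.2. *Proof of Theorem* 3.3(b). If $q<\min(1-\rho,\frac12)$, then $(|S|+K)/n\to\rho+q<1$ in probability, and so $\delta\to0$. The value of $\delta$ depends on neither the model nor the estimator. Letting $q$ increase to $\min(1-\rho,\frac12)$ in (3.3) gives the upper bound at (3.4).

For the lower bound use the model of Section 5.1, and the unweighted mean of the $Y_i$ for $i\in S$. Let $S_1,\ldots,S_B$ be the supports of independent resamples. Given their sizes they are independent, uniformly distributed subsets, so $|S_b\cap S_c|/n\to\rho^2$ in probability for $b\ne c$. Conditional on the supports, which are nonempty with probability converging to 1, the variables $|S_b|^{-1/2}\sum_{i\in S_b}\xi_i$ are jointly normal with unit variances. Their correlations converge in probability to $\rho$. Therefore

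$$E(\Pi^B)\to P\{\rho^{1/2}N_0+(1-\rho)^{1/2}N_b>0\text{ for }1\le b\le B\}=E\{\Phi(\kappa^{-1/2}N)^B\}.$$

This holds for every $B$, and $0\le\Pi\le1$, so $\Pi$ converges in distribution to $\Phi(\kappa^{-1/2}N)$. The limit has a continuous distribution, whence

$$P(\Pi\ge1-\alpha)\to\Phi\{\kappa^{1/2}\Phi^{-1}(\alpha)\}.$$

The remaining assertions follow because $\log\Phi(-z)\sim-\frac12z^2$ as $z\to\infty$.

5.3. *Proof of Theorem* 3.4. Write $Y_i=(Y_{i1},Y_{i2})$ and $g_i=2^{-1/2}(Y_{i1}-Y_{i2})$. Let $\bar Y_S$ and $\bar\xi_S$ be the averages of the $2|S|$ observations and errors indexed by $S$. For $M>0$ define

$$T_S=\bar Y_S+M\operatorname{sgn}\Big(\sum_{i\in S}g_i\Big).$$

This estimator satisfies $(\mathrm C_T)$. Take $\theta=-M$, so that $T_S=\bar\xi_S$ whenever $\sum_{i\in S}g_i>0$.

Consider a fictitious run of the procedure, with the same internal randomization, in which the value supplied for each set $S$ is $\bar\xi_S$. Let it choose the sets $S_1,\ldots,S_B$ and return $\Lambda_0$. These do not depend on $M$. They are also independent of $g_1,\ldots,g_n$, since sums and differences within pairs are independent.

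Let $\mathcal E$ be the event that $\sum_{i\in S_b}g_i>0$ for every $b$. On $\mathcal E$ the actual run coincides with the fictitious one, by induction on $b$. Hence

$$P(\Lambda>\theta)\ge P(\mathcal E)-P(\Lambda_0\le-M),$$

and the last term converges to 0 as $M\to\infty$.

To bound $P(\mathcal E)$, condition on the sets, and put $\rho_b=|S_b|/n\ge\rho$ and $G=n^{-1/2}\sum_ig_i$. Then

$$|S_b|^{-1/2}\sum_{i\in S_b}g_i=\rho_b^{1/2}G+(1-\rho_b)^{1/2}G_b,$$

where $G_1,\ldots,G_B$ are jointly normal, with zero means and unit variances, and are independent of $G$. (If $\rho_b=1$, take $G_b$ to be an independent standard normal variable.) The event $\mathcal E$ therefore occurs if $|G_b|<\kappa^{-1/2}G$ for every $b$. Šidák's (1967) inequality states that, whatever the correlations,

$$P(|G_b|<z\text{ for every }b)\ge\{2\Phi(z)-1\}^B,\qquad z>0.$$

Conditioning on $G$ now gives (3.5).

If $\rho=\frac12$, the bound equals $\int_{1/2}^1(2u-1)^B\,du=1/\{2(B+1)\}$. In general, for $B\ge2$, define $z_B$ by $2\Phi(-\kappa^{-1/2}z_B)=B^{-1}$. Then $z_B^2\sim2\kappa\log B$, and the bound is at least

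$$(1-B^{-1})^B\,\Phi(-z_B)=B^{-\kappa+o(1)}.$$

5.4. *Proof of Theorem* 3.5. In part (a), the statement for $\mathcal J_B$ is a union bound. If $\mathcal I_\alpha$ contains a point outside $[\theta-t,\theta+t]$, then $P^*([L,U]\not\subseteq[\theta-t,\theta+t])>\alpha$. By Markov's inequality this has probability at most $\gamma/\alpha$.

For part (b), put $\tau_{bi}=2I(i\in S_b)-1$. Given $S_b$, the subsample is a random sample of size $|S_b|$, and $|S_b|/n\to\frac12$ in probability. Hence, as at (2.3), both $n^{1/2}(L_b-\theta)$ and $n^{1/2}(U_b-\theta)$ equal

$$n^{-1/2}\sum_{i=1}^n\psi(Z_i)+n^{-1/2}\sum_{i=1}^n\tau_{bi}\psi(Z_i)+o_p(1).$$

The vectors $\psi(Z_i)(1,\tau_{1i},\ldots,\tau_{Bi})$ are independent and identically distributed, with zero mean and covariance $\sigma^2$ times the identity. The displayed quantities therefore converge jointly to $\sigma(N_0+N_b)$, $1\le b\le B$. This gives the limit of the length. The probability of failure at the lower end converges to $P(N_0>\max_b\{-N_b\})=1/(B+1)$. The same is true at the upper end, and the two failures are disjoint.

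## APPENDIX

**Half-samples of equal size.** The following construction adapts McCarthy's (1969) balanced half-samples. Let $H$ be a Hadamard matrix of order $B+1$, that is, a square matrix of signs with orthogonal rows. For 95% coverage take order 40, obtained as the Kronecker product of matrices of orders 2 and 20.

Without reference to the responses, divide the indices into $B+1$ blocks of as nearly equal size as possible. Put the rows of $H$ in uniformly random order, numbering them $0,\ldots,B$. Let $v_{bi}$ be the entry of row $b$ in the column that corresponds to the block containing $i$. Then $v_0,\ldots,v_B$ are exchangeable, and Theorem 3.1(a) applies.

Any two rows differ in exactly half their places. Each set at (3.1) is therefore a union of half the blocks, and has size $n/2$ if $B+1$ divides $n$.
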